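\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\def\qed{$\quad_{\triangle}$}

\begin{document}
\small
\title{Perturbative Symmetry Approach for Equations with an Arbitrary Nonlocal Operator.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The perturbative symmetry approach of Mikhailov and Novikov \cite{MN} expresses integrability as a property of symbols, and therefore applies to nonlocal equations. Two of its applications concern us here. The first is that the equation
\begin{equation}\label{bfam}
m_t=um_x+b\,mu_x,\qquad m=A(D)u,\qquad D=\partial_x,\quad b\ne0,
\end{equation}
with $A=1-D^2$ passes their test only for $b=2$ \cite{CH} and $b=3$ \cite{DHH}. The second is that, among operators $L$ with prescribed asymptotics, the equation $v_t=Lv_x+vv_x$ passes it only in the Burgers and intermediate long wave (ILW) cases.

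The second result was developed in \cite{HN} and by Zakharov, Odesskii, Onorato and Cisternino \cite{ZOOC}, who found all dispersion laws, analytic at zero, with vanishing five-wave amplitude. The first was extended to general quadratic and cubic nonlinearities by Novikov \cite{Nov}, with the Helmholtz operator kept fixed. For other operators $A$ the results known to us either treat one equation \cite{HH1} or presuppose a particular structure. That structure is a Lax pair of a given form in \cite{Mar}, a given nonlocal Poisson bracket in \cite{HH2}, and, for $b=2$, a modified Lie--Poisson second bracket in \cite{CK,Kol}.

In this paper the operator itself is the unknown. We consider the family
\begin{equation}\label{eq}
v_t=Lv_x+\beta vv_x+\lambda vLv_x+\mu v_xLv=F,\qquad L=f(D),
\end{equation}
where $f\neq0$ is an arbitrary formal power series with $f(0)=0$, and the complex constants $\beta,\lambda,\mu$ are not all zero. It contains both problems above. We find all equations (\ref{eq}) having at least one higher symmetry (Theorem \ref{main}). In particular, we find all pairs $(A,b)$ for which (\ref{bfam}) has one (Corollary \ref{cor}). No Lax pair, Hamiltonian structure, behaviour at large wave numbers or choice of a quasi-local ring is assumed. The equations in the list are known, or are simple transforms of known ones. What is new is that the list is complete.

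The main tool is a functional equation, which we derive from the existence of a single symmetry. The derivation uses modulation equations \cite{Wh} and the link between commuting hydrodynamic flows and Riemann invariants \cite{Ts}. The idea that resonant amplitudes must vanish is due to Zakharov and Schulman \cite{ZS}, and a long-wave limit of this condition was used for $\lambda=\mu=0$ in \cite{ZOOC}. Symbols singular at zero, such as those of the Benjamin--Ono and Hunter--Saxton equations, are not covered.

\section{Formal symmetries - basic definitions and facts}

We consider series
\[
G=\sum_{j\ge1}\frac1{j!}\,G_j(v,\ldots,v),
\]
where $G_j$ is a $j$-linear operator with a symmetric symbol $A_j\in{\mathbb C}[[\xi_1,\ldots,\xi_j]]$, and $\xi_i$ stands for $D$ acting on the $i$-th argument. We write $\Omega=A_1$. Such series form a Lie algebra with the bracket $[F,G]=F_*(G)-G_*(F)$, where the star denotes the Fr\'echet derivative. This is the class of formal deformations used in \cite{LZ,ALM}. It contains every expression vanishing at $v=0$ that is built from analytic functions and operators $g(D)$ with $g$ regular at zero, nested to any depth.

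The linear and quadratic symbols of $F$ are $\varphi(\xi)=\xi f(\xi)$ and
\[
a(\xi,\eta)=\beta(\xi+\eta)+(\lambda\xi+\mu\eta)f(\xi)+(\lambda\eta+\mu\xi)f(\eta).
\]
Let $n\ge2$ be the order of vanishing of $\varphi$ at zero. Rescaling $t$ and $v$, we shall always assume that
\begin{equation}\label{norm}
\varphi=\xi^n+\cdots,\qquad \beta\in\{0,1\}.
\end{equation}
We put
\[
\psi(\xi)=a(\xi,0)=\beta\xi+\lambda\varphi,\qquad K=-\psi/\varphi',
\]
\[
\Delta_\Omega(\xi_1,\ldots,\xi_j)=\sum_i\Omega(\xi_i)-\Omega\Big(\sum_i\xi_i\Big),\qquad \Delta=\Delta_\varphi .
\]

\begin{Def}
A series $G$ is a symmetry of (\ref{eq}) if $[F,G]=0$. It is a higher symmetry if it is not a linear combination of $v_x$ and $F$.
\end{Def}

Nothing is lost by excluding a constant term $G_0$. It would satisfy $\psi G_0=0$, and for $\psi=0$ constants are symmetries by themselves.

If $\Omega=0$, the lowest symbol of a symmetry satisfies $\Delta A_j=0$, so $G=0$. Hence $G$ is a higher symmetry if and only if $\Omega$ is not a linear combination of $\xi$ and $\varphi$. The quadratic and cubic parts of $[F,G]=0$ are
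\begin{align}
\Delta A_2&=\Delta_\Omega\, a,\label{quad}\\
\Delta A_3&=\sum\big[a(\xi_i+\xi_j,\xi_m)A_2(\xi_i,\xi_j)-A_2(\xi_i+\xi_j,\xi_m)a(\xi_i,\xi_j)\big].\label{cub}
\end{align}
The sum is over the three pairs $\{i,j\}\subset\{1,2,3\}$, and $m$ is the remaining index. Since
$\Delta_\Omega(\xi_i,\xi_j)+\Delta_\Omega(\xi_i+\xi_j,\xi_m)=\Delta_\Omega(\xi_1,\xi_2,\xi_3)$, and likewise for $\Delta$, substituting (\ref{quad}) into (\ref{cub}) gives the following.

\begin{Lem}\label{four}
If $\Delta(\xi_1,\xi_2,\xi_3)=0$ and all $\Delta(\xi_i,\xi_j)\neq0$, then $\Delta_\Omega(\xi_1,\xi_2,\xi_3)\,T=0$, where
\[
T=\sum\frac{a(\xi_i,\xi_j)\,a(\xi_i+\xi_j,\xi_m)}{\Delta(\xi_i,\xi_j)}.
\]
\end{Lem}

\section{Integrability conditions in symbolic representation}

\subsection{Even symbols}

Let $f$ be even, so that $n\geq 3$ is odd. In the field ${\mathbb K}$ of fractions of ${\mathbb C}[[k,l]]$ define
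\[
N(l,k)=\sum_{\pm}\frac{a(l,\pm k)\,a(l\pm k,\mp k)}{\Delta(l,\pm k)},\qquad
\nu(k,l)=\frac{N(l,k)-K(l)P(k)}{\varphi'(l)-\varphi'(k)},
\]
\[
P=\beta+2\mu f+(\lambda-\mu)\varphi',\qquad \Gamma=\beta+2\mu f-\lambda\varphi' .
\]
Note that $a(k+\delta,-k)=\delta P(k)+\frac12\delta^2P'(k)+O(\delta^3)$. The function $N$ is odd in $l$ and even in $k$. Expanding in $k$, respectively in $l$, we find
\begin{equation}\label{limits}
N(l,0)=(\psi K)'(l),\qquad
\partial_lN(0,k)=-2(\beta+\mu f)\frac P{\varphi'}-\psi\Big(\frac P{\varphi'}\Big)' .
\end{equation}
If $\beta=0$, the terms of lowest degree are obtained by replacing $\varphi$ with $\xi^n$. With $p=n\lambda-(n-2)\mu$ they are
\begin{equation}\label{hom}
\begin{gathered}
K=-\lambda\xi/n,\qquad P=p\,\xi^{n-1},\qquad \Gamma=(2\mu-n\lambda)\xi^{n-1},\\
N(l,0)=-(n+1)\lambda^2l^n/n,\qquad \partial_lN(0,k)=-2\mu p\,k^{n-1}/n.
\end{gathered}
\end{equation}

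\begin{Pro}\label{odd}
If $f$ is even, every symbol $A_j$ of a symmetry changes sign when all $\xi_i$ do, and is divisible by $\xi_1+\cdots+\xi_j$.
\end{Pro}

{\bf Proof.} The reflection $x\to-x$ changes the sign of $F$, so the even part of a symmetry is a symmetry. Let $G$ be even. From (\ref{quad}) at $\eta=0$, and on approaching $(k,-k)$, we get
\[
\Omega(0)\psi=0,\qquad A_2(k,-k)=(2\Omega(k)-\Omega(0))P(k)/\varphi'(k).
\]
Then (\ref{cub}) at $(k,-k,l)$ becomes
\[
\Omega(k)\big[N(l,k)+\psi(l)P(k)/\varphi'(k)\big]=0 .
\]
If $\beta=1$, the bracket has a pole at $k=0$. If $\beta=0$, its vanishing would give, by (\ref{hom}), $\lambda p=(n+1)\lambda^2$ and $\mu p=0$, whence $\lambda=\mu=0$. Thus $\Omega=0$ and $G=0$.

Now let $G$ be odd, and let $A_j$ be its first symbol that does not vanish on the hyperplane $\sum\xi_i=0$. Oddness gives $j\ge3$. On this hyperplane the part of degree $j$ of $[F,G]=0$ reduces to $A_j\sum\varphi(\xi_i)=0$. The second factor is not zero there, a contradiction. \qed

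\begin{The}\label{FE}
If $f$ is even and (\ref{eq}) has a higher symmetry, then
\begin{equation}\label{fe}
\varphi'(k)\big(K(k)\partial_k+K(l)\partial_l-2\lambda\big)\nu=\Gamma(k)\,\nu+P(k)K(l)\big(K'(l)-\lambda\big).
\end{equation}
\end{The}

{\bf Proof.} {\it Step 1: modulated waves.} Put $D=\varepsilon\partial_X$, multiply time derivatives by $\varepsilon$, and substitute
\begin{equation}\label{ans}
v=c+e_1e_2\tilde c+e_1E_1+e_2IE_1^{-1}+e_3E_2\big(1+e_1w_+E_1+e_2w_-E_1^{-1}+e_1e_2\gamma/\varepsilon\big).
\end{equation}
Here $E_j=\exp(\theta_j/\varepsilon)$, $\theta_{1X}=k$, $\theta_{2X}=l$, and the $e_i$ are commuting constants with $e_i^2=0$.

By Taylor's formula at $c$ and the Leibniz rule, $G(v)$ is a combination of the eight monomials in the $e_i$, each with the exponential that it carries in (\ref{ans}). Hence $\varepsilon v_\tau=G$ determines, one after another, the $\tau$-derivatives of the eight functions $c,\theta_1,\theta_2,I,\tilde c,w_\pm,\gamma$. These derivatives are Laurent series in $\varepsilon$. Their coefficients are polynomials over ${\mathbb K}[[c]]$ in $I,\tilde c,w_\pm,\gamma$ and the $X$-derivatives of all the variables. Since $[F,G]=0$, the $t$- and $\tau$-flows so defined commute.

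The equations for $c,\theta_1,\theta_2,I,\tilde c$ do not contain $w_\pm$. By Proposition \ref{odd} they contain no negative powers of $\varepsilon$.

{\it Step 2: elimination of $w_\pm$.} The equations for $w_\pm$ are affine in $w_\pm$, and
\[
\varepsilon w_{\pm,t}=-(1+\lambda c)\Delta(l,\pm k)\,w_\pm+a(l,\pm k)I_\pm+O(\varepsilon),\qquad I_+=1,\quad I_-=I.
\]
As $\Delta(l,\pm k)\ne0$, they have unique solutions $w_\pm=b_\pm$ in power series of $\varepsilon$ whose coefficients depend on $c,k,l$ and their derivatives and, for $b_-$, linearly on $I$ and its derivatives.

Let $d_\pm$ be the value of $\varepsilon(w_\pm-b_\pm)_\tau$ at $w_\pm=b_\pm$. Because the flows commute, $d_\pm$ satisfies the homogeneous part of the equation for $w_\pm$. In the lowest order in $\varepsilon$ this gives $\Delta(l,\pm k)d_\pm=0$, so $d_\pm=0$. Both flows therefore restrict to $w_\pm=b_\pm$. The restricted flows are regular at $\varepsilon=0$, and their limits commute.

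{\it Step 3: the limit flows.} Regard $I,\tilde c,\gamma$ as infinitesimals of first order, and absorb $\tilde c$ into $c$ and $\gamma$ into $\theta_2$. With $\omega(\xi,c)=\varphi+c\psi$ and $\tilde N=N/(1+\lambda c)$, the limit of $F$ is
\begin{equation}\label{mod}
\begin{aligned}
c_t&=Vc_X+(P(k)I)_X,& k_t&=\omega(k,c)_X,\\
I_t&=(\omega_kI)_X+\Gamma(k)Ic_X,& l_t&=\big(\omega(l,c)+\tilde NI\big)_X .
\end{aligned}
\end{equation}
Here $V=\omega_\xi(0,c)$, and $\omega_k,\omega_l$ denote $\omega_\xi$ at $\xi=k,l$. The equation for $k$ is understood modulo $I$, and the others modulo $I^2$.

By Proposition \ref{odd} the limit of $G$ has the same form. Its dispersion law is
\[
\hat\omega(\xi,c)=\sum_{j\ge0}A_{j+1}(\xi,0,\ldots,0)\,c^j/j!,
\]
its velocity is $\hat V=\hat\omega_\xi(0,c)$, and it has some coefficients $\hat P(k,c)$, $\hat\Gamma(k,c)$, $\hat N(l,k,c)$. Set
\[
W=V-\omega_\xi,\qquad \hat W=\hat V-\hat\omega_\xi,\qquad \rho=\hat W/W .
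\]
Extend $K$ and $\nu$ to $c\neq0$ by
\[
K(\xi,c)=\frac{\omega_c}{W}=\frac{K(\xi)}{1+\lambda c},\qquad
\nu(k,l,c)=\frac{\tilde N-K(l,c)P}{\omega_l-\omega_k}=\frac{\nu(k,l)}{(1+\lambda c)^2}.
\]
In the commutation relations take the coefficient of $c_{XX}$ in the equation for $k$, of $I_{XX}$ in that for $c$, of $Ic_{XX}$ in that for $I$, and of $I_{XX}$ in that for $l$. They give in turn
\begin{equation}\label{rel}
\hat\omega_c=K\hat W,\qquad \hat P=\rho(k)P,\qquad \hat\Gamma=\rho(k)\Gamma,\qquad
\hat N=K(l,c)\hat P+\nu\,(\hat\omega_l-\hat\omega_k).
\end{equation}
For the third relation one uses the $k$-derivative of the first, and for the fourth one uses the first two. Thus $K$ and $\nu$ are the same for both flows.

{\it Step 4: a Riemann invariant.} Let $\ell(\Lambda,c)$ be the series in $c$ with $\ell_c=K(\ell,c)$ and $\ell(\Lambda,0)=\Lambda$. Replace the variable $l$ by $\Lambda$, where $l=\ell(\Lambda,c)-\nu I$. Using $\partial_c\,\omega(\ell,c)=VK$ and $\tilde N-\omega_l\nu=KP-\omega_k\nu$, we obtain from (\ref{mod})
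\[
\ell_\Lambda\Lambda_t=\omega_l\,\ell_\Lambda\Lambda_X+PI\,K(\ell,c)_X+I(\nu_t-\omega_k\nu_X)+\Gamma\nu Ic_X .
\]
With ${\cal D}=\partial_c+K(k,c)\partial_k+K(l,c)\partial_l$ this reads
\[
\Lambda_t=(\omega_l+O(I))\Lambda_X+\ell_\Lambda^{-1}{\cal E}\,Ic_X,\qquad
{\cal E}=W(k){\cal D}\nu+\Gamma\nu+P\,{\cal D}K(l,c).
\]
By (\ref{rel}) the same computation applies to $G$, with $\hat{\cal E}=\rho(k){\cal E}$. The coefficient of $Ic_{XX}$ in $\Lambda_{t\tau}=\Lambda_{\tau t}$ gives ${\cal E}\hat W(l)=\hat{\cal E}W(l)$, that is,
\[
{\cal E}\,\big(\rho(l)-\rho(k)\big)=0 .
\]
At $c=0$ we have $\rho=(\Omega'-\Omega'(0))/\varphi'$, which is not constant for a higher symmetry. Hence ${\cal E}=0$, and at $c=0$ this is (\ref{fe}). \qed

\subsection{Symbols that are not even}

In this case an obstruction appears already in the cubic terms. The equation $\Delta(l,k,\delta-k)=0$ has a unique solution $\delta\in k\,{\mathbb C}((l))[[k]]$. It satisfies
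\begin{equation}\label{delta}
\varphi(k)+\varphi(-k)=\delta\,\big(\varphi'(l)+O(k)\big),
\end{equation}
so $\delta\ne0$. If $f=f_1\xi+\cdots$, then $\delta=2f_1k^2/\varphi'(l)+O(k^3)$.

\begin{Pro}\label{noneven}
If $f$ is not even and (\ref{eq}) has a higher symmetry, then $\Delta_\Omega(l,k,\delta-k)\neq0$ and $T(l,k,\delta-k)=0$. In particular,
\begin{equation}\label{Kmu}
\psi\,(K'-\mu)=0 .
\end{equation}
\end{Pro}

{\bf Proof.} Suppose that $\Delta_\Omega(l,k,\delta-k)=0$. Putting $k=0$ gives $\Omega(0)=0$. Subtracting a multiple of $v_x$, we may assume $\Omega'(0)=0$. Then (\ref{delta}) holds for $\Omega$ as well, so
\[
\frac{\Omega(k)+\Omega(-k)}{\varphi(k)+\varphi(-k)}=\frac{\Omega'(l)}{\varphi'(l)}+O(k).
\]
The left side does not depend on $l$. Hence $\Omega$ is proportional to $\varphi$, which is excluded. Lemma \ref{four} now gives $T=0$.

Write $k_1=k$ and $k_2=\delta-k$. We have
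\begin{gather*}
a(l,k_1)\,a(l+k_1,k_2)=\psi^2+k_1\psi\psi'+O(k^2),\\
\Delta(l,k_1)=-k_1\big(\varphi'+k_1(\varphi''/2-f_1)+O(k^2)\big),\qquad
k_1^{-1}+k_2^{-1}=-2f_1/\varphi'+O(k),
\end{gather*}
where $\psi,\varphi$ are evaluated at $l$. The pairs $(l,k_1)$ and $(l,k_2)$ therefore contribute $(\psi K)'+O(k)$ to $T$. Next we use the identity
\begin{equation}\label{aid}
a(\xi,\eta)=(\lambda-\mu)\Delta(\xi,\eta)+(\xi+\eta)\big[\beta+(\lambda-\mu)f(\xi+\eta)+\mu f(\xi)+\mu f(\eta)\big]
\end{equation}
and $\Delta(k_1,k_2)=\delta(\varphi'+O(k))$. They show that the pair $(k_1,k_2)$ contributes $\psi(\lambda-\mu+\beta/\varphi')+O(k)$. The sum of the contributions at $k=0$ is $\psi(K'-\mu)$. \qed

\section{Classification}

Let $S(z)=(\sinh z)/z$, and let $f_h(\xi)=3h^{-2}(h\xi\coth h\xi-1)$, with $f_0=\xi^2$.

\begin{The}\label{main}
Equation (\ref{eq}), normalised by (\ref{norm}), has a higher symmetry if and only if it is one of the following, where $h,h_1,h_2\in{\mathbb C}$.
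\begin{enumerate}
\item $\beta=1$, $\lambda=\mu=0$, $f=f_h$.
\item $\beta=1$, $\lambda=0$, $\mu=h^2/3\neq0$, $f=f_h$.
\item $\beta=1$, $\mu=0$, $\lambda=-h_1h_2/3\ne0$, $\;1+\lambda f=S(h_1\xi)S(h_2\xi)/S((h_1+h_2)\xi)$.
\item $\beta=1$, $\lambda=2\mu\ne0$ or $\lambda=3\mu\neq0$, $\;f=\xi^2/(1-(\lambda+\mu)\xi^2)$.
\item $\beta=1$, $\mu=0$, $\;1+\lambda f=(e^{2\lambda\xi}-1)/(2\lambda\xi)$, with $f=\xi$ if $\lambda=0$.
\item $\beta=1$, $\lambda=\mu\neq0$, $f=\xi/(1-2\lambda\xi)$.
\item $\beta\in\{0,1\}$, $\lambda=-2\mu\ne0$, $f=\xi$.
\item $\beta=\lambda=0$, $\mu\neq0$, $f=\xi/(1-h\xi)$.
\end{enumerate}
\end{The}

Case 1 consists of the Korteweg--de Vries (KdV) and ILW equations, and case 2 is a linear transform of the latter. Case 3 is the ILW equation with discrete Laplacian; it includes the Volterra and Bogoyavlensky lattices (see \cite{Mar,ST,LZZ}). Case 4 consists of the Camassa--Holm and Degasperis--Procesi equations. Cases 5, 6 and 7 are the Burgers equation with its lattice version, the viscous Camassa--Holm equation \cite{ALM}, and the Fokas--Yortsos equation \cite{FY}. Case 8 is the potential form of the Burgers equation or of case 6.

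We prove necessity in Sections 4.1 and 4.2. Sufficiency, which is used in Section 4.1, is proved independently in Section 4.3.

\subsection{Dispersive equations}

In this subsection $f$ is even and (\ref{eq}) has a higher symmetry, so that (\ref{fe}) holds.

\begin{Lem}
We have $\beta=1$ and $n=3$.
\end{Lem}

{\bf Proof.} Let $\beta=0$. In lowest degree $\nu$ is homogeneous of degree one, and by (\ref{hom}) equation (\ref{fe}) becomes
\[
\big((n+1)\lambda+2\mu\big)\nu=-(n+1)p\lambda^2l/n^2 .
\]
Also by (\ref{hom}), $\nu=-(n+1)\lambda^2l/n^2$ at $k=0$, and $\partial_l\nu=(2\mu-\lambda)p/n^2$ at $l=0$. Hence
\[
\lambda^2(\lambda+n\mu)=0,\qquad \mu p\,(n\lambda+2\mu)=0 .
\]
If $\lambda=0$, the second relation gives $(n-2)\mu^3=0$. If $\lambda=-n\mu$, it gives $(n^2+n-2)(n^2-2)\mu^3=0$. Either way $\lambda=\mu=0$, which is excluded. So $\beta=1$.

The residue of $\nu$ at $l=k$ is
\[
\varrho(k)=\frac1{\varphi''}\left(\frac{a(k,k)\,a(2k,-k)}{\Delta(k,k)}-2KP\right),
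\]
and the residue of (\ref{fe}) is
\begin{equation}\label{res}
\varphi'\,(K\varrho'-K'\varrho-2\lambda\varrho)=\Gamma\varrho .
\end{equation}
The leading term of $\varphi''\varrho$ is $\big(2/n-1/(2^{n-1}-1)\big)k^{2-n}$. It is not zero, because $n$ is odd. Thus $\varrho$ has order $4-2n$, and the leading term of (\ref{res}) gives $n-2=1$. \qed

\medskip
Now put $y=\xi^2$ and $f=yR(y)$, where $R=1+3\sum_{j\ge1}q_jy^j$. Until the end of this subsection, primes on $R,U,M,\chi$ and $yU$ denote $y$-derivatives. Define
\[
U=R+\tfrac23yR',\qquad B=1+\lambda yR,\qquad C=\tfrac13\big(4R(4y)-R(y)\big),\qquad \chi=B/U,
\]
so that $\varphi'(\xi)=3yU$ and $K=-\chi/(3\xi)$. We extract from (\ref{fe}) two equations in one variable.

The first is the residue equation. We have $3\xi\varphi''\varrho=Z$, where
\[
Z=\frac{2B(1+2\mu yR)}U-\frac{(1+(\lambda+\mu)yR)^2}{C}-3\mu y\big(1+(3\lambda-\mu)yR\big).
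\]
Equation (\ref{res}) says that the logarithmic $y$-derivative of $ZU/(yU)'$ equals $-\mu R/B$. Therefore
\begin{equation}\label{I}
Z=\frac{(yU)'}{U}\exp\Big(-\mu\int_0^y\frac RB\,dy\Big).
\end{equation}

The second comes from the expansions $\nu=\nu_0(l)+k^2\nu_2(l)+\cdots$ and $N=N_0(l)+k^2N_2(l)+\cdots$. With $y=l^2$, the orders $k^0$ and $k^2$ of (\ref{fe}) give
\[
\nu_0=\frac{M}{9l^3},\qquad M=\chi(\chi-2y\chi'-3\lambda y),\qquad \nu_2=K\frac{d\nu_0}{dl}-\mu\nu_0 .
\]
The definition of $\nu$ gives $N_2=(3\lambda-\mu)K+\varphi'\nu_2-3\nu_0$. Hence
\begin{equation}\label{II}
3l\,N_2=(\lambda R-\mu U)M-\tfrac23BM'-(3\lambda-\mu)\chi .
\end{equation}

Write $(q_1,\ldots,q_5)=(q,r,s,w,z)$. To expand $N_2$ it is convenient to use, with $\sigma=k^2+kl+l^2$ and $\pi=kl(k+l)$,
\[
\Delta(l,k)=-3\pi\big[U(\sigma)+\pi^2(3s+11w\sigma+26z\sigma^2)+\cdots\big],
\]
where the omitted terms in the bracket have degree at least 12. The coefficients of $y,y^2,y^3,y^4$ in (\ref{II}) are then
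\begin{align*}
70r={}&300q^2-(40\lambda+45\mu)q+2\lambda^2+15\lambda\mu-3\mu^2,\\[2pt]
630s={}&-11250q^3+5460qr+\lambda(1920q^2-476r)+\mu(900q^2-252r)\\
&-q(122\lambda^2+84\lambda\mu+12\mu^2)+4\lambda^3+12\lambda^2\mu,\\[2pt]
594w={}&45000q^4-33600q^2r+2744r^2+5220qs\\
&-\lambda(8400q^3-4450qr+540s)-\mu(2250q^3-1260qr+162s)\\
&+q^2(530\lambda^2+264\lambda\mu-24\mu^2)-r(172\lambda^2+102\lambda\mu-6\mu^2)-q(10\lambda^3-6\lambda^2\mu),\\[2pt]
4004z={}&-1312500q^5+1330000q^3r-249900qr^2-234900q^2s+38808rs+35640qw\\
&+\lambda(256000q^4-206520q^2r+18984r^2+33744qs-4136w)\\
&+\mu(45000q^4-37800q^2r+3528r^2+6480qs-792w)\\
&-\lambda^2(16760q^3-10128qr+1452s)-\lambda\mu(5280q^3-3648qr+648s)\\
&+\mu^2(480q^3-384qr+72s)+\lambda^3(384q^2-168r)+\lambda^2\mu(96q^2-24r).
\end{align*}
As a check, these relations hold for the Camassa--Holm values $(q,r,s,w,z)=(1,3,9,27,81)$, $(\lambda,\mu)=(2,1)$.

Substitute these values of $r,s,w,z$ into (\ref{I}), and let $d_j$ be the coefficient of $y^j$ in its left side minus its right side. All $d_j$ must vanish. We find $d_1=d_2=0$ and
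\[
d_3=\tfrac23\,\mu\,(\lambda-2\mu)(15q-7\lambda+\mu).
\]
If $\mu\ne0$, there are two possibilities.

{\it (a) $\lambda=2\mu$.} A scaling of $x,t,v$ that preserves (\ref{norm}) multiplies $q,\lambda,\mu$ by an arbitrary common factor, so we may take $\mu=1$. Then
\begin{gather*}
14r=60q^2-25q+7,\qquad 35s=675q^3-565q^2+234q-29,\\
770w=67500q^4-85200q^3+51000q^2-14159q+1649,\\
d_4=-\tfrac{33}{40}(q-1)(450q^2-465q+101),\\
d_5=-\tfrac3{1400}(q-1)(3746250q^3-6154575q^2+3260190q-576121).
\end{gather*}
Modulo the quadratic factor of $d_4$, the cubic factor of $d_5$ equals $\frac{520}3(345q-367)$. The roots $(31\pm3\sqrt{17})/60$ of the quadratic are irrational, so these two factors have no common root. Hence $q=1$.

{\it (b) $15q=7\lambda-\mu$.} Then
\begin{gather*}
105r=73\lambda^2-33\lambda\mu+2\mu^2,\qquad 1575s=1656\lambda^3-1330\lambda^2\mu+289\lambda\mu^2-9\mu^3,\\
17325w=27651\lambda^4-32216\lambda^3\mu+12598\lambda^2\mu^2-1637\lambda\mu^3+30\mu^4,\\
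d_4=-\tfrac1{100}\lambda\mu(\lambda-3\mu)(23\lambda+152\mu),\\
d_5=-\tfrac1{10500}\lambda\mu(\lambda-3\mu)(35715\lambda^2-12424\lambda\mu-20096\mu^2).
\end{gather*}
The last factor of $d_5$ is positive at $(\lambda,\mu)=(152,-23)$. Hence $\lambda=0$ or $\lambda=3\mu$.

We have shown that either $\mu=0$, or $(q,\lambda,\mu)$ is proportional to one of
\begin{equation}\label{triples}
(1,2,1),\qquad(4,9,3),\qquad(-1,0,15).
\end{equation}
The coefficient of $y^j$ in (\ref{I}) has the form
\[
\big(4^{j+1}-1-(j+2)(2j+3)\big)\,q_j=\mbox{a polynomial in }q_1,\ldots,q_{j-1},\lambda,\mu .
\]
The factor on the left is positive for $j\ge2$. So for given $(q,\lambda,\mu)$ at most one $f$ admits a higher symmetry.

The equations in cases 1--4 have higher symmetries by Section 4.3. Their values of $q$ are $-h^2/45$ in cases 1 and 2, $-((h_1+h_2)^2+2h_1h_2)/45$ in case 3, and $(\lambda+\mu)/3$ in case 4. Thus cases 1 and 3 realise every triple with $\mu=0$, and cases 2 and 4 realise every nonzero multiple of the triples (\ref{triples}). This proves necessity for even $f$. \qed

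\subsection{Dissipative equations}

Now suppose that $f$ is not even and that there is a higher symmetry. We apply Proposition \ref{noneven} in three cases.

{\it (a) $\beta=\lambda=0$.} Here $a(\xi,\eta)=\mu(\eta f(\xi)+\xi f(\eta))$. Put $\alpha=f(l)+f_1l$, which is not zero. Expand $T(l,k,\delta-k)$ as in the proof of Proposition \ref{noneven}. Up to $O(k^3)$, the two pairs containing $l$ contribute $\mu^2k^2(\alpha^2/\varphi')'$, and the third pair contributes $-2\mu^2f_1k^2\alpha/\varphi'$. Therefore
\[
2f'\varphi'=(f+f_1l)\,\varphi''.
\]
If $f_1=0$, the lowest terms of this equation do not balance, so $f_1=1$. For $j\ge2$ the coefficient of $l^j$ in $f$ first enters the equation at order $l^j$, with the factor $2j(2-j)$. Hence $f$ is determined by its second coefficient. Since $l/(1-hl)$ is a solution for every $h$, we obtain case 8.

{\it (b) $\beta=0$, $\lambda\ne0$.} Here $K=-\lambda\xi/n+\cdots$, and (\ref{Kmu}) gives $\mu=-\lambda/n$ and $\varphi=\xi^n$. As $f$ is not even, $n$ is even. For $n=2$ we obtain case 7.

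Let $n\geq4$ and, by homogeneity, $l=1$. The terms of $T$ involving $\delta$, $\varphi(k_i)$ or $f(k_i)$ do not affect the coefficient of $k^2$. The only exceptions occur for $n=4$, where $k_1^{-1}+k_2^{-1}$ contributes $\lambda^2/8$ and the $\varphi(k_i)$ in the denominators contribute $-\lambda^2/8$; these cancel. So the coefficient of $k^2$ in $T$ is twice that in
\[
\frac{(\lambda+\mu k)(\lambda+(\lambda-\mu)k)(1+k)^{n-1}}{1-(1+k)^n}.
\]
It equals $\lambda^2(n^2-1)(n^2+12)/(12n^3)\neq0$, a contradiction.

{\it (c) $\beta=1$.} By (\ref{Kmu}), $K=-\xi^{2-n}/n+\cdots$ has no pole. Hence $n=2$ and $K=-\frac12+\mu\xi$. For $\varphi=\sum\varphi_j\xi^j$ this means
\begin{equation}\label{rec}
\varphi_2=1,\qquad (j+1)\varphi_{j+1}=2(\lambda+j\mu)\varphi_j\quad(j\geq2).
\end{equation}
It remains to determine $\lambda:\mu$.

The series $\Delta(\xi_1,\xi_2,\xi_3)$ begins with a nondegenerate quadratic form, so it is prime. By Proposition \ref{noneven} it does not divide $\Delta_\Omega$. By Lemma \ref{four}, $T$ therefore vanishes on the whole surface $\Delta=0$.

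Put $\xi_0=\xi_1+\xi_2+\xi_3$ and $\Sigma=f(\xi_1)+f(\xi_2)+f(\xi_3)$. On this surface
\[
\Delta(\xi_i+\xi_j,\xi_m)=-\Delta(\xi_i,\xi_j),\qquad
\sum a(\xi_i,\xi_j)=\xi_0\big(2+(2\lambda-\mu)f(\xi_0)+\mu\Sigma\big).
\]
Applying (\ref{aid}) to the factors $a(\xi_i+\xi_j,\xi_m)$, we see that $T$ has the factor $\xi_0$. Cancel it and put $\xi_0=0$. We find that
\[
\Theta=\sum_{i=1}^3\frac{\xi_i\,[1+\mu\Sigma+(\lambda-2\mu)f(\xi_i)]\,[1+\mu f(\xi_i)+\mu f(-\xi_i)]}{\varphi(\xi_i)+\varphi(-\xi_i)}-(\lambda-\mu)(2+\mu\Sigma)
\]
vanishes on the curve $\sum\xi_i=\sum\varphi(\xi_i)=0$.

On this curve the $\xi_i$ are the roots of $\xi^3+d\,\xi-e$, where $d$ is a power series in $e$. Newton's formulae give
\[
d=\tfrac32\varphi_3e+\big(\tfrac94\varphi_3^2\varphi_4-\tfrac{15}4\varphi_3\varphi_5+\tfrac32\varphi_6\big)e^2+\cdots,\qquad
\Sigma=3(\varphi_4-\varphi_3^2)e+\cdots .
\]
With (\ref{rec}) we obtain
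\[
\Theta=\tfrac16\,\mu(\lambda-\mu)(\lambda+2\mu)(3\lambda+2\mu)\,e+O(e^2).
\]
Suppose that $3\lambda+2\mu=0$ and $\mu\neq0$, and scale to $(\lambda,\mu)=(-1,\frac32)$. The next order gives
\[
d=2e+\tfrac76e^2+\tfrac{113}{54}e^3+\cdots,\qquad \Sigma=\tfrac53e+\tfrac{22}9e^2+\cdots,\qquad \Theta=\tfrac{1715}{72}e^2+\cdots\neq0 .
\]
Hence $\mu=0$, $\lambda=\mu$ or $\lambda=-2\mu$, and (\ref{rec}) gives cases 5, 6 and 7. \qed

\subsection{Symmetries of the listed equations}

We drop terms proportional to $v_x$ and constant factors in $t$. Each symmetry below has a nonzero cubic term when expanded in $v$, and is therefore a higher symmetry.

We need one remark. Put $m=1+bv$ and $L=A(D)^{-1}-1$ in (\ref{bfam}), where $A(0)=1$. Then (\ref{bfam}) becomes (\ref{eq}) with
\begin{equation}\label{link}
(\beta,\lambda,\mu)=(b+1,\,b,\,1).
\end{equation}

{\it Case 1.} For $h=0$ this is the KdV equation, with its fifth order flow. For $h\neq0$ it is, after scaling, $u_t={\cal M}u_x+uu_x$ with ${\cal M}=hD\coth hD$. A symmetry is
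\[
u_\tau=D\big(\tfrac13u^3+u{\cal M}u+\tfrac12{\cal M}(u^2)+{\cal M}^2u+\tfrac13h^2u_{xx}\big).
\]
Both flows are Hamiltonian with the operator $D$. The cubic part of the bracket of the Hamiltonians vanishes because $\sum_{i<j}\coth h\xi_i\coth h\xi_j=-1$ when $\xi_1+\xi_2+\xi_3=0$. The other parts vanish on integrating by parts.

{\it Case 2.} The equation is $v_t=Lv_x+v_x{\cal M}v$. By the same identity, the invertible substitution $u=({\cal M}+hD)v$ turns it into $u_t=Lu_x+uu_x$.

{\it Case 3.} With $m=1+\lambda v$ the equation is $m_t=m\,g_1(D)m$, where $g_1=\xi(1+\lambda f)$. Put $h_\pm=h_1\pm h_2$ and $g_2=S(h_-\xi)/S(h_+\xi)$. Then
\[
m_\tau=m\,g_1(D)\big(m\,g_2(D)m\big)
\]
is a symmetry. Indeed, for the variable $\log m$ both flows are Hamiltonian with the constant operator $g_1(D)$. Their Hamiltonians are $\int m$ and $\frac12\int m\,g_2(D)m$. These commute if $\sum_{i\ne j}g_2(\xi_i)g_1(\xi_j)=0$ for $\xi_1+\xi_2+\xi_3=0$. After clearing denominators this sum is proportional to
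\[
\sum_{(i,j,m)}\sinh h_-\xi_i\,\big(\cosh h_+\xi_j-\cosh h_-\xi_j\big)\sinh h_+\xi_m ,
\]
taken over all permutations. By the addition formula the two halves are both equal to $-\sum_i\sinh h_-\xi_i\sinh h_+\xi_i$, so they cancel. The values $h_\pm=0$ follow by continuity.

{\it Case 4.} This is (\ref{bfam}) with $A=1-hD^2$ and $b=2,3$. These equations conserve $\int m^{1/b}$, and they are Hamiltonian with the operators $D(1-hD^2)$ and $D(1-hD^2)(4-hD^2)$ respectively \cite{CH,DHH}. Hence they have the symmetries
\[
m_\tau=D(1-hD^2)m^{-1/2},\qquad m_\tau=D(1-hD^2)(4-hD^2)m^{-2/3}.
\]

{\it Case 5.} For $\lambda=0$ this is the Burgers equation, with its third order flow. Otherwise put $m=1+\lambda v$ and $E=e^{2\lambda D}$. The equation $m_t=m(E-1)m$ commutes with $m_\tau=m(E-1)(mEm)$, since $(mEm)_t=m_\tau$.

{\it Case 6.} This is $m_t=(um)_x$ with $m=u-hu_x$. It commutes with $m_\tau=(1-hD)Dm^{-1}$, since $u_\tau=Dm^{-1}$ and $(1-hD)(m^{-1})_t=um_\tau+mu_\tau$.

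{\it Case 7.} With $u^2=1+\lambda v$ and $\kappa=\beta/\lambda$ the equation is $u_t=u^2D(D+\kappa)u$. It commutes with $u_\tau=u^2D(D+\kappa)(D+2\kappa)u^2$, since $u_\tau=(D+2\kappa)(u^2)_t$.

{\it Case 8.} For $h=0$ take $v_\tau=v_{xxx}+3\mu v_xv_{xx}+\mu^2v_x^3$. For $h\ne0$ the function $m=1+\mu hv_x$ satisfies the equation of case 6, so $v_\tau=(1-hD)m^{-1}-1$ is a symmetry.

This completes the proof of Theorem \ref{main}. \qed

\subsection{Camassa--Holm--Degasperis equation with an arbitrary operator}

\begin{Cor}\label{cor}
Let $A\ne1$ be any formal power series with $A(0)=1$, and let $b\ne0$. Equation (\ref{bfam}), expanded at $m=1$, has a higher symmetry if and only if, for some $h\neq0$,
\[
A=1-hD^2,\ \ b\in\{2,3\};\qquad\mbox{or}\quad A=1-hD,\ \ b=1;\qquad\mbox{or}\quad A=(1+hD)^{-1},\ \ b=-2 .
\]
\end{Cor}

{\bf Proof.} By (\ref{link}), $\lambda\mu\ne0$ and $\lambda/\mu=b$, so only cases 4, 6 and 7 can occur. In these cases $b\neq-1$. After the normalisation (\ref{norm}), the sum $\lambda+\mu$ equals the leading coefficient $h$ of $A^{-1}-1$. Hence $A^{-1}-1$ is $h\xi^2/(1-h\xi^2)$, $h\xi/(1-h\xi)$ or $h\xi$ respectively. \qed

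\medskip
For $A=1-D^2$ this recovers the values $b=2,3$ of \cite{MN}, now from the existence of a single symmetry. It also shows that the Helmholtz operator, which is an assumption there, is forced among self-adjoint operators. For example, if $A=(1-D^2)^s$ with $s\neq0,1$, then (\ref{bfam}) has no higher symmetry for any $b\neq0$. For $b=2$ this is the geodesic equation of the $H^s$ metric on the diffeomorphism group.

\end{document}
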